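\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\tn}{\tilde n}
\newcommand{\tq}{\tilde q}
\newcommand{\tU}{\tilde U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Large perturbations of large traveling waves]{Contraction and stability for large perturbations of traveling waves of arbitrary strength in a hyperbolic-parabolic chemotaxis system}
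\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the viscous shocks of the hyperbolic-parabolic system obtained from a Keller--Segel model with logarithmic sensitivity. Choi, Kang, Kwon and Vasseur proved that a weighted relative entropy contracts, up to a shift, for large perturbations of weak shocks. We show that every shock with positive end densities, whatever its strength, attracts all localized perturbations, whatever their size and mass. The proof rests on a new nonlinear functional, which is non-increasing for all localized perturbations of zero mass. A change of functional is necessary: for a family of strong shocks, no weight and no shift make the relative entropy contract.
\end{abstract}

\maketitle

\section{Introduction and main theorem}

This paper concerns the system
\begin{equation}\label{sys}
\pa_tn-\pa_x(nq)=\pa_{xx}n,\qquad \pa_tq-\pa_xn=0,\qquad x\in\R,\ t>0 .
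\end{equation}
We ask whether its viscous shocks are stable when neither the shock nor the perturbation is small.

\subsection{Model from chemotaxis}
In the Keller--Segel model \cite{KS}
\[
\pa_tn=\pa_{xx}n-\pa_x\Big(n\frac{\pa_xc}{c}\Big),\qquad \pa_tc=-cn,
\]
cells of density $n$ move toward a chemical $c$ and consume it. The model is used for the onset of angiogenesis. The substitution $q=-\pa_x\log c$ turns it into \eqref{sys}.

\subsection{Traveling waves of \eqref{sys}}
Given $n_->n_+>0$ and $q_-\in\R$, put
\[
\eps=n_--n_+,\qquad \s=\frac{-q_-+\sqrt{q_-^2+4n_+}}2,\qquad \gamma=\frac\eps\s,\qquad g(\xi)=1+e^{\gamma\xi}.
\]
Then \eqref{sys} has the traveling wave $\tU(x-\s t)$, where $\tU=(\tn,\tq)$ and
\begin{equation}\label{wave}
\tn=n_++\frac\eps g,\qquad \tq=q_-+\frac{n_--\tn}\s ;
\end{equation}
see \cite{WH,LW}. Up to translation and reflection, these are all the viscous shocks with positive end densities.

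Earlier stability results need smallness of one of two kinds. Li and Wang \cite{LW} allow any strength $\eps$, but the perturbation must be small and of zero mass. Jin, Li and Wang \cite{JLW} treat the vacuum end state in a weighted space. Peng and Wang \cite{PW} admit large oscillations, still with zero mass and small energy. The general theory of large shocks \cite{MZ} also concerns small perturbations.

In the other direction, Choi, Kang, Kwon and Vasseur \cite{CKKV} used the method of \cite{KV} to prove a contraction for arbitrarily large perturbations, provided that $\eps$ is small. Choi, Kang and Vasseur \cite{CKV} deduced global existence in the same range, and they singled out large shocks as an open problem. Large perturbations of large shocks are understood for scalar equations \cite{FS,VWZ}. For the Navier--Stokes system, the recent large-data result \cite{ZZ} assumes a weak shock. Blochas and Cheng \cite{BC} showed that the weighted contraction can fail for large shocks of scalar equations and of the Navier--Stokes system.

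\subsection{Main result}
For $U=(n,q)$ with $n>0$, the relative entropy is
\[
\eta(U|\tU)=\Pi(n|\tn)+\frac{|q-\tq|^2}2,\qquad \Pi(n|\tn)=n\log\frac n{\tn}-(n-\tn).
\]
We consider data such that
\begin{equation}\label{data}
U_0-\tU\in H^1(\R),\qquad n_0>0,\qquad \int_\R(x^2+e^{\gamma x})|U_0-\tU|^2dx<\infty .
\end{equation}
Every compactly supported $H^1$ perturbation with positive density qualifies. We write $U$ as a function of $t$ and $\xi=x-\s t$, and we set
\[
(u,p)=U-\tU,\qquad (\phi,\psi)=-\int_\xi^\infty(u,p),\qquad h(r)=e^r-1-r,\qquad \kappa(r)=\min(r^2,|r|).
\]

\begin{theorem}\label{main}
Let $n_->n_+>0$ and $q_-\in\R$ be arbitrary, and let $U_0$ satisfy \eqref{data}. Then \eqref{sys} has a unique global solution, in the class described in Subsection \ref{sol}, and the following hold.

\smallskip
\noindent{\rm (i) Stability.} There is a Lipschitz shift $X$, with $X(0)=0$, $\dot X\in L^2(0,\infty)$ and $\dot X(t)\to0$, such that $U^X(t,\xi)=U(t,\xi+X(t))$ satisfies
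\begin{gather}
\sup_{t\ge0}\int_\R\eta(U^X|\tU)\,d\xi+\int_0^\infty\!\!\int_\R n^X\Big|\pa_\xi\log\frac{n^X}{\tn}\Big|^2d\xi\,dt<\infty,\label{bound}\\
\lim_{t\to\infty}\big(\|n^X-\tn\|_{H^1}+\|q^X-\tq\|_{L^2}\big)=0 .\label{conv}
\end{gather}

\noindent{\rm (ii) Contraction.} There are a smooth function $F(\phi,\xi)$ and constants $c,C>0$, depending only on the wave, such that $c\kappa(\phi)\le\log F\le C\kappa(\phi)$ and the following is true. The density
\begin{equation}\label{W}
W=g(\xi)\big(e^\psi F(\phi,\xi)-1-\psi\big)
\end{equation}
satisfies $W\ge cg\,(\kappa(\phi)+\kappa(\psi))$. If $\int_\R(U_0-\tU)=0$, then for a.e.\ $t>0$
\begin{equation}\label{contr}
\frac d{dt}\int_\R W\,d\xi+c\int_\R\Big(g'\,h\big(\psi+\tfrac\phi\s\big)+|\tn'|e^\psi(\phi^2+u^2)\Big)d\xi\le0 .
\end{equation}
\end{theorem}

The next theorem shows that the contraction of \cite[Theorem 1.1]{CKKV} cannot be extended to all strengths in its original form.

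\begin{theorem}\label{fail}
There is an absolute constant $c_0>0$ with the following property. Suppose that $n_+\le c_0n_-$ and $\s^2\le c_0n_-$; the second condition follows from the first when $q_-\ge0$. Let $a:\R\to(0,\infty)$ be any smooth function with $a$, $1/a$ and $a'$ bounded. Then there are data satisfying \eqref{data}, arbitrarily close to $\tU$ in $H^1$, such that for all small $t>0$
\[
\inf_{X\in\R}\int_\R a(\xi)\,\eta\big(U(t,\xi+X)|\tU(\xi)\big)d\xi>\int_\R a\,\eta(U_0|\tU)\,d\xi .
\]
\end{theorem}

\begin{remark}
Part (i) of Theorem \ref{main} has no condition on the strength of the shock, on the size of the perturbation, or on its mass. For such data global existence is also new, to our knowledge, since \cite{CKV} requires a weak shock.
\end{remark}

\begin{remark}
The price is the localization in \eqref{data}, which \cite{CKKV} does not need. Our bound in \eqref{bound} depends on the data through more than the initial entropy, and so it is not uniform in the vanishing viscosity limit. For large shocks we do not know whether the left side of \eqref{bound} is bounded by a multiple of $\int\eta(U_0|\tU)$. We do not treat $n_+=0$.
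\end{remark}

\begin{remark}
The case $n_-<n_+$ follows from the symmetry $(x,q)\mapsto(-x,-q)$. Any viscosity $\nu>0$ reduces to $\nu=1$ by rescaling $(t,x)$.
\end{remark}

\noindent{\bf Notations.} We write $f\ls f'$ for $f\le Cf'$. Constants depend on the wave. In Propositions \ref{apriori} and \ref{return} and their proofs they may also depend on $U_0$, but never on time. Integrals without limits are over $\xi\in\R$. The norm $\|\cdot\|$ is that of $L^2(\R)$, and $r^+=\max(r,0)$.

\subsection{Ideas of proof}
The quadratic part of $W$ is $g(\phi^2/\tn+\psi^2)/2$. This is the energy of \cite{LW} with an exponential weight, as in \cite{Sa,JLW}. Its time derivative contains a cubic term, which forces smallness in those works. We observe that the Cole--Hopf factor $e^\psi$ cancels this term exactly. In fact, for every function $\Phi(\phi,\xi)$, the production of $e^\psi\Phi$ does not involve $q$ and is a quadratic polynomial in $n$ (Lemma \ref{ident}). We construct $F$ by solving a linear hyperbolic equation in the plane, and a comparison principle gives the polynomial the correct sign.

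A nonzero mass creates an outgoing diffusion wave, and the estimates then grow like $\sqrt t$. Moreover, the dissipation degenerates where both characteristic combinations of $\phi$ and $\psi$ are very negative. These combinations travel at different speeds. An interaction functional in the spirit of Glimm \cite{Gl} and Bony \cite{Bo} therefore shows that the degenerate set has bounded measure on average. It follows that the solution is close to the wave at some late time. A local estimate, which ignores mass and localization, then completes the proof.

Section \ref{back} collects the basic identities. In Section \ref{proof} we state four propositions and deduce Theorem \ref{main} from them. They are proved in Sections \ref{near}--\ref{secret}. Section \ref{secfail} proves Theorem \ref{fail}.

\section{Background}\label{back}

\subsection{Moving frame}
Let $D=\pa_t-\s\pa_\xi$, so that \eqref{sys} reads $Dn=(n_\xi+nq)_\xi$, $Dq=n_\xi$. Put
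\[
\alpha=n_--\tn,\qquad \beta=\tn-n_+,\qquad \mu=\frac{n_+}\s=\s+q_- .
\]
From \eqref{wave} we get
\begin{equation}\label{prof}
\tn'=-\frac{\alpha\beta}\s,\qquad \s g'=\alpha g=\eps e^{\gamma\xi},\qquad \tn'+(\s+\tq)\tn=\mu n_- .
\end{equation}
Let $k_1<0<k_2$ be the roots of $n_-k^2-q_-k-1$. This polynomial equals $\eps/\s^2$ at $k=1/\s$, so $\s k_2<1$. Define $c_1,c_2>0$ by $c_1+c_2=1$ and $c_1k_1+c_2k_2=0$, and set
\[
F_-(\phi)=c_1e^{k_1\phi}+c_2e^{k_2\phi},\qquad \s_1=\s+k_2n_->0,\qquad \s_2=-k_1n_--\s=\frac1{k_2}-\s>0 .
\]

\subsection{Solutions and antiderivatives}\label{sol}
We use the local theory of \cite[Proposition 3.1]{CKV}, which holds for every shock strength. If $U_0-\tU\in H^1$ and $\inf n_0>0$, there is a unique solution with
\[
U-\tU\in C([0,T];H^1),\qquad u\in L^2(0,T;H^2),\qquad \inf n>0,
\]
where $T$ depends only on $\|U_0-\tU\|_{H^1}$ and $\inf n_0$. Let $[0,T^*)$ be the maximal interval of existence.

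By \eqref{data} and Hardy's inequality, $(\phi,\psi)$ initially has a limit $(\bar\phi,\bar\psi)$ at $-\infty$, differs from it by a function in $L^2(-\infty,0)$, and satisfies $e^{\gamma\xi/2}(\phi,\psi)\in L^2$. The antiderivatives solve
\begin{equation}\label{anti}
D\psi=u=\phi_\xi,\qquad D\phi=u_\xi+np+\tq u=\phi_{\xi\xi}+q\phi_\xi+\tn\psi_\xi .
\end{equation}
Hence, on compact subintervals of $[0,T^*)$, they remain bounded and keep the same limits in the same $L^2$ sense. Test \eqref{anti} with $\psi$ and $\phi/\tn$, both multiplied by $\min(e^{\gamma\xi},L)$. Gronwall's lemma and the limit $L\to\infty$ give, locally in time,
\begin{equation}\label{wt}
e^{\gamma\xi/2}(\phi,\psi)\in L^\infty_tL^2_\xi,\qquad e^{\gamma\xi/2}u\in L^2_tL^2_\xi .
\end{equation}
Translating $\tU$ preserves \eqref{data} and changes $(\bar\phi,\bar\psi)$ by a multiple of $(\eps,-\gamma)$. Since $k_1\eps-\gamma\ne0$, we may and do assume that
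\begin{equation}\label{norm}
\bar\psi+k_1\bar\phi=0 .
\end{equation}

\subsection{Relative entropy}
The computation in \cite[Lemma 2.3]{CKKV} does not use the particular form of the weight. For a weight $a$ and a shift $X$, with $(u,p)=U^X-\tU$ and $n$ standing for $n^X$, it gives
\begin{equation}\label{rel}
\frac d{dt}\int a\,\eta(U^X|\tU)=\dot X\,\mathcal Y+\mathcal P,\qquad \mathcal Y=-\int a'\eta+\int a\Big(\frac{\tn'}{\tn}u+\tq'p\Big),
\end{equation}
where
\[
\mathcal P=\int a\Big(\frac{\tn'}{\tn}up-n\Big|\pa_\xi\log\frac n{\tn}\Big|^2\Big)
-\int a'\Big[\Big(q+\s+\frac{\tn'}{\tn}\Big)\Pi+up+\frac\s2p^2+n\log\frac n{\tn}\,\pa_\xi\log\frac n{\tn}\Big].
\]
We write $E=\int\eta(U|\tU)$ and $\cD=\int n|\pa_\xi\log(n/\tn)|^2$. The function $w=\sqrt{n/\tn}-1$ satisfies $\|w\|^2\ls E$ and $\|w_\xi\|^2\ls\cD$.

\subsection{Exponential identities}
Define $z=z(\phi,\xi)$ by
\[
\int_\xi^z\tn=\phi,\qquad\text{and put}\qquad s=z-\xi,\qquad N=\tn(z),\qquad \Theta=\psi+\frac\phi\s .
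\]
Then $s$ and $\phi$ have the same sign and comparable size. Along a solution, $\pa_\xi z=n/N$. We regard functions of $(\phi,\xi)$ as functions of $(z,\xi)$. For such a function $\Phi$, subscripts denote partial derivatives in $(z,\xi)$, and we set
\begin{gather*}
\cM=\pa_\xi+2\pa_z-q_-,\qquad \Psi=\frac{\Phi_z}N,\qquad \cL\Phi=\cM\Psi-\Phi,\\
\mathcal R[\Phi]=\Big(\pa_z+\pa_\xi+\frac{\alpha(z)}\s\Big)(\s\Phi+\Phi_z),\qquad
\cT[\Phi]=\frac{\Psi_z}N(n-N)^2+(n-N)\cL\Phi+\mathcal R[\Phi].
\end{gather*}

\begin{lemma}\label{ident}
For every smooth $\Phi$, the density $W=g(e^\psi\Phi-1-\psi)$ satisfies
\begin{equation}\label{bal}
DW-\pa_\xi\big(g(e^\psi n\Psi-\phi)\big)=-ge^\psi\big(\cT[\Phi]-\alpha(z)e^{\mu s}\big)-\s g'h(\Theta).
\end{equation}
\end{lemma}

\begin{proof}
Let $G=ge^\psi$. By \eqref{prof} and \eqref{anti},
\[
DG=(n-n_-)G,\qquad G_\xi=(q-q_-)G,\qquad N\,Dz=n_\xi+nq-\mu n_- .
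\]
The terms containing $q$ and $n_\xi$ therefore cancel in $D(G\Phi)-\pa_\xi(Gn\Psi)$. What remains is $-G$ times
\begin{equation}\label{Tpoly}
\frac{\Psi_z}Nn^2+(\Psi_\xi-q_-\Psi-\Phi)n+n_-\Phi+\s\Phi_\xi+\mu n_-\Psi .
\end{equation}
Expanding \eqref{Tpoly} about $n=N$ and using \eqref{prof}, we obtain $\cT[\Phi]$. Next,
\[
D(g(1+\psi))-\pa_\xi(g\phi)=-\s g'(1+\Theta).
\]
Finally, $(\log\alpha)'=\beta/\s$ gives $\alpha(\xi)e^{\phi/\s}=\alpha(z)e^{\mu s}$, and so $\s g'e^\Theta=G\alpha(z)e^{\mu s}$.
\end{proof}

We also need variables adapted to the left state:
\[
v=n-n_-,\qquad r=q-q_-,\qquad \Theta_i=\psi+k_i\phi+(1-\s k_i)\log g\qquad(i=1,2).
\]
From \eqref{prof} and \eqref{anti}, on the whole line,
\begin{equation}\label{Theta}
\pa_\xi\Theta_i=r+k_iv,\qquad D\Theta_i=v+k_i(n_\xi+nr+q_-v)=k_in_\xi+k_in\,\pa_\xi\Theta_i-k_i^2v^2 .
\end{equation}
In particular,
\begin{equation}\label{expi}
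De^{\Theta_i}-\pa_\xi(k_ine^{\Theta_i})=-k_i^2v^2e^{\Theta_i}.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof}

The first proposition is the core of the argument.

\begin{proposition}\label{F}
There are smooth functions $F,\Gamma$ of $(\phi,\xi)$ and a constant $\delta_1>0$ such that:
\begin{itemize}
\item[(F1)] $\kappa(\phi)\ls\log F\ls\kappa(\phi)$, and $\pa_\phi F=\phi/\tn(\xi)+O(\phi^2)$ for bounded $\phi$.
\item[(F2)] For all real $n$,
\[
\cT[F]-\alpha(z)e^{\mu s}\ge\Big(1-\frac{\alpha(\xi)}{2\eps}\Big)\Gamma\,(n-N)^2+c\,\frac{|\tn'(\xi)|}{g(\xi)}\phi^2 .
\]
\item[(F3)] $\Gamma\gs\max(1,e^{k_2\phi})$.
\item[(F4)] If $\xi\le0$ and $|\phi|\le\delta_1|\xi|$, then
\[
|F-F_-|+|\pa_\phi F-F_-'|+|\Gamma-F_-''|+\alpha(z)\ls e^{\gamma\xi/2}.
\]
\end{itemize}
\end{proposition}

Define $W$ by \eqref{W}. We have $W/g=h(\psi)+e^\psi(F-1)=h(\psi+\log F)+\log F$, so (F1) gives
\begin{equation}\label{coer}
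W\gs g\big(h(\psi)+\kappa(\phi)+e^\psi\phi^2\big).
\end{equation}
The corresponding dissipation is
\[
\cG=\int\Big(ge^\psi\Gamma\,(n-N)^2+g'h(\Theta)+|\tn'|e^\psi\phi^2\Big).
\]

\begin{proposition}\label{apriori}
Assume \eqref{data} and \eqref{norm}. Let $(\phi^\flat,\psi^\flat)=(\phi,\psi)-(\bar\phi,\bar\psi)\one_{\xi<-\s_1t}$. Then for $t<T^*$,
\begin{equation}\label{sqrt}
E(t)+\int_0^t(\cG+\cD)+\int\big(\kappa(\phi^\flat)+\kappa(\psi^\flat)\big)+\|\phi(t)\|_{L^\infty}^2\ls\sqrt{1+t}.
\end{equation}
If $\bar\phi=\bar\psi=0$, then $\frac d{dt}\int W+c\,\cG\le0$, where $c$ depends only on the wave.
\end{proposition}

Let $\iota(t)=\|u(t)\|_{H^1}+\|p(t)\|$.

\begin{proposition}\label{return}
Assume \eqref{data}, \eqref{norm} and $T^*=\infty$. Then $\liminf_{t\to\infty}\iota(t)=0$.
\end{proposition}

\begin{proposition}\label{local}
There is $\delta_0>0$ with the following property. Let $U$ be a global solution with $\iota(t_0)\le\delta_0$. Then there is $X\in C^1([t_0,\infty))$ such that, whenever $t_0\le t_1\le t$ and $\iota(t_1)\le\delta_0$,
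\[
|\dot X(t)|^2+\|n^X(t)-\tn\|_{H^1}^2+\|q^X(t)-\tq\|^2+\int_{t_1}^t\big(\dot X^2+\cD(U^X)\big)\ls\iota(t_1)^2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{sqrt}, $E$ and $\int_0^t\cD$ are bounded on bounded time intervals. Lemma \ref{cont} in the appendix then gives $T^*=\infty$.

Part (ii) follows from \eqref{coer}, the last assertion of Proposition \ref{apriori}, and the inequality $u^2\ls(n-N)^2+\phi^2$.

For part (i), Proposition \ref{return} provides $t_0>0$ with $\iota(t_0)\le\delta_0$. Take $X$ from Proposition \ref{local}. The choice $t_1=t_0$ gives \eqref{bound} on $[t_0,\infty)$, as well as $\dot X\in L^2\cap L^\infty$. Letting $t_1\to\infty$ along times at which $\iota\to0$, we obtain \eqref{conv} and $\dot X\to0$. Finally, absorb the translation used for \eqref{norm} into $X$, and extend $X$ linearly to $[0,t_0]$ with $X(0)=0$.
\end{proof}

\section{Estimates near the traveling wave}\label{near}

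We prove Proposition \ref{local}. In this section $n,q,u,p$ refer to $U^X$, and $D=\pa_t-(\s+\dot X)\pa_\xi$. By a continuity argument, we may assume that $\epsilon=\|u\|_{H^1}+\|p\|$ is small. Put
\[
A=u+\s p,\qquad B=n_\xi+(q+\s)n-\mu n_-=u_\xi+(\tq+\s)u+np .
\]
Both quantities vanish on every translate of the wave, and their $L^2$ norms do not depend on $X$. Direct computation gives
\begin{gather}
DA=B_\xi,\qquad DB=B_{\xi\xi}+qB_\xi+nA_\xi,\qquad u_t=B_\xi+\dot Xn_\xi,\qquad p_t=A_\xi+\dot Xq_\xi,\label{AB}\\
\s\tn'\,(u/\tn')_\xi=\s u_\xi+(\alpha-\beta)u=\s B-nA+u^2 .\label{ode}
\end{gather}

\subsection{The shift and coercivity}
The implicit function theorem defines $X$ by the condition $\int\tn'u=0$. Then $\dot X\int\tn'n_\xi=-\int\tn'B_\xi$, so $X\in C^1$ and $|\dot X|\ls\min(\|B\|,\|B_\xi\|)$.

Integrate \eqref{ode} from $0$ to $\xi$. The resulting kernel satisfies $\tn'(\xi)/\tn'(y)\ls e^{-\gamma|\xi-y|}$ for $y$ between $0$ and $\xi$. The constant of integration is fixed by $\int\tn'u=0$. Young's inequality, applied with and without the weight $|\tn'|$, gives
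\begin{equation}\label{equiv}
\epsilon\ls\|A\|+\|B\|\ls\epsilon,\qquad \int|\tn'|(u^2+p^2)\ls\int|\tn'|(A^2+B^2).
\end{equation}
Set
\[
\cJ=\|B_\xi\|^2+\int|\tn'|(A^2+B^2),\qquad \cJ_1=\cJ+\|u_\xi\|^2 .
\]
Then $\dot X^2+\cD\ls\cJ_1$, and \eqref{rel} with $a=1$ gives
\begin{equation}\label{Eloc}
\frac{dE}{dt}+c\|u_\xi\|^2\le C\cJ .
\end{equation}

\subsection{The energy of $(A,B)$}
Let $H=(B^2/n+A^2)/2$. By \eqref{AB},
\[
DH=\pa_\xi\Big(\frac{BB_\xi}n+AB-\frac{\s B^2}{2n}\Big)-\frac{B_\xi^2}n+\frac{B^2B_\xi}{2n^2}+\mu n_-\frac{BB_\xi}{n^2}.
\]
Integrate against $a=1+\lambda\alpha$, and expand $n^{-2}=\tn^{-2}-2u\tn^{-3}+O(u^2)$. We have
\[
\int a\tn^{-2}BB_\xi=-\frac12\int(a\tn^{-2})'B^2\le-c\int|\tn'|B^2 ,
\]
with $c$ independent of $\lambda$. The weight contributes the good term $-\frac12(\s+\dot X)\lambda\int|\tn'|A^2$. Its other contributions are at most
\[
C\lambda\int|\tn'|\big(|AB|+B^2+|BB_\xi|\big),
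\]
and they are absorbed when $\lambda$ is fixed small. The inequality $\|f\|_{L^\infty}^2\le2\|f\|\|f_\xi\|$ gives
\[
\int\big(|\tn'||B|^3+B^2|B_\xi u|+u^2|BB_\xi|\big)\ls\epsilon\cJ_1 .
\]
We conclude that
\begin{equation}\label{Hloc}
\frac d{dt}\int aH+c\cJ\le C\epsilon\cJ_1+\int\theta\,uBB_\xi .
\end{equation}
Here and below, $\theta$ denotes any smooth function of $\tn$; in particular $|\theta'|\ls|\tn'|$.

\subsection{The cubic term}
Write $I\simeq0$ if $I$ is the sum of a term $O(\epsilon\cJ_1)$ and the time derivative of a quantity $O(\epsilon^3)$. Differentiating $\int\theta u^3$ and $\int\theta u^2p$ by means of \eqref{AB}, we find
\[
\int\theta u^2B_\xi\simeq0,\qquad \int\theta(2upB_\xi+u^2A_\xi)\simeq0 .
\]
By the first relation and an integration by parts, $\int\theta uu_\xi B\simeq0$. Next, \eqref{ode} gives
\[
\tn A=\s B-\s u_\xi-(\alpha-\beta)u+u^2-uA .
\]
The integrals of $\theta uu_\xi^2$, $\theta u^2u_\xi$, $\theta u^3u_\xi$ and $\theta u^2u_\xi A$ are all $O(\epsilon\cJ_1)$. Hence $\int\theta uu_\xi A\simeq0$. It follows that $\int\theta u^2A_\xi\simeq0$, and then that $\int\theta upB_\xi\simeq0$. Finally,
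\[
B=(\tq+\s)u+\tn p+(u_\xi+up),\qquad \int|u(u_\xi+up)B_\xi|\ls\epsilon\cJ_1 .
\]
Therefore $\int\theta uBB_\xi\simeq0$.

Add a small multiple of \eqref{Eloc} to \eqref{Hloc}. We obtain a functional $\mathcal V$, comparable to $\epsilon^2$, with $\mathcal V'+c\cJ_1\le0$. This closes the continuity argument. By \eqref{equiv}, $\mathcal V(t_1)\ls(\|A\|^2+\|B\|^2)(t_1)\ls\iota(t_1)^2$, and the proposition follows. \qed

\section{Proof of Proposition \ref{F}}\label{secF}

In this section $\alpha$, $\beta$, $N$ and $N'$ are evaluated at $z$, unless another argument is shown.

\subsection{A hyperbolic equation and its comparison principle}
Let $(\Phi,\Psi)$ solve
\begin{equation}\label{hyp}
\Phi_z=N\Psi,\qquad \cM\Psi=\Phi,\qquad (\Phi,\Psi)=(1,0)\ \text{ on } s=0 .
\end{equation}
Thus $\cL\Phi=0$. More generally, the system $Z_z=NV+f_1$, $\cM V=Z+f_2$ is equivalent to the Volterra equations
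\begin{equation}\label{volt}
\begin{aligned}
Z(z,\xi)&=Z(\xi,\xi)+\int_0^s(NV+f_1)(\xi+\tau,\xi)\,d\tau,\\
V(z,\xi)&=e^{q_-s}V(\xi-s,\xi-s)+\int_0^se^{q_-(s-\tau)}(Z+f_2)(\xi-s+2\tau,\xi-s+\tau)\,d\tau .
\end{aligned}
\end{equation}
Picard iteration gives a global smooth solution. It also gives a comparison principle in each of the half-planes $\{s>0\}$, $\{s<0\}$ and $\{s>1\}$:

\smallskip
\emph{If $sf_1\ge0$ and $f_2\ge0$, and if $Z$ and $(\operatorname{sgn}s)V$ are nonnegative on the boundary, then they are nonnegative throughout.}
\smallskip

Let $(\Phi_\pm,\Psi_\pm)(s)$ solve \eqref{hyp} with $N$ replaced by $n_\pm$. Explicitly,
\[
\Phi_+=\frac{\s e^{\mu s}+\mu e^{-\s s}}{\mu+\s},\qquad \Psi_+=\frac{e^{\mu s}-e^{-\s s}}{\mu+\s},\qquad \Phi_-(s)=F_-(n_-s).
\]
We have $\cM\Psi_z=N\Psi$, and $\Psi_z=1$ on $s=0$. The comparison principle and \eqref{volt} therefore give $s\Psi\ge0$ and
\begin{equation}\label{cmp}
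\Phi_+\le\Phi\le\Phi_-,\qquad |\Psi_+|\le|\Psi|\le|\Psi_-|,\qquad \Psi_+'\le\Psi_z\le\Psi_-' .
\end{equation}
Put $\Gamma=\Psi_z/N$. Then $\Gamma\gs1$, and $\Phi$ satisfies (F1).

For (F3), take $Z_0=e^{k_2\phi}$ and $V_0=k_2Z_0$. Then $\pa_zZ_0=NV_0$, and for $s>0$,
\[
\cM V_0-Z_0=k_2^2\big(2N-\tn(\xi)-n_-\big)Z_0\le0 .
\]
Comparison in $\{s>1\}$ gives $\Psi\gs e^{k_2\phi}$ there. Integrating $\cM\Psi_z=N\Psi$ over the last unit of a characteristic, we get $\Psi_z\gs e^{k_2\phi}$ for $s\ge2$. This proves (F3).

For (F4), note that $0\le n_--N\le\eps e^{\gamma(\xi+|s|)}$ in the domain of dependence of $(z,\xi)$. By Gronwall's lemma, the differences $\Phi-\Phi_-$, $\Psi-\Psi_-$, $\Psi_z-\Psi_-'$ and $\phi-n_-s$ are all $O(e^{\gamma\xi+C|s|})$. Hence $\Phi$ satisfies (F4) if $\delta_1$ is small.

\subsection{The sign of the remainder}
Define
\[
Y=\s\Phi+N\Psi-\s e^{\mu s},\qquad \Xi=\s\Psi+\Psi_z-e^{\mu s},\qquad R=\mathcal R[\Phi]-\alpha e^{\mu s}.
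\]
Then $\cT[\Phi]-\alpha e^{\mu s}=\Gamma(n-N)^2+R$. The functions $Y$ and $\Xi$ vanish on $s=0$, and
\begin{equation}\label{YXi}
Y_z=N\Xi+N'\Psi+\beta e^{\mu s},\qquad \cM\Xi=Y .
\end{equation}

We claim that $\Xi\ge0$. For $s<0$ we have $N'\Psi\ge0$, so the comparison principle applies to $(-Y,-\Xi)$. It gives $Y\le0\le\Xi$. For $s>0$ we use \eqref{cmp} and the identity $\s\Phi_++n_+\Psi_+=\s e^{\mu s}$. They give $Y\ge\beta\Psi_+\ge0$, and then $\Xi\ge0$ by \eqref{YXi}. In both cases \eqref{volt} also yields
\begin{equation}\label{Xilow}
|Y|\gs\beta|s|,\qquad \Xi\gs\beta s^2\qquad\text{for }|s|\le2 .
\end{equation}

Next we claim that
\begin{equation}\label{LR}
\cL R=\frac{2\alpha\beta}{\s^2}\,\Xi,\qquad R=R_z=0\ \text{ on }s=0 .
\end{equation}
We have $R=(\pa_z+\pa_\xi+\alpha/\s)Y$. On $s=0$ we have $Y=0$ and $Y_z=\beta$. Since $\beta'=-\alpha\beta/\s$, the boundary conditions follow. For the equation, \eqref{Tpoly} and $\cL\Phi=0$ give
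\[
\mathcal R[\Phi]=n_-\Phi+\s\Phi_\xi+\mu n_-\Psi-N\Psi_z .
\]
Differentiating \eqref{hyp}, we find
\[
\cL\Phi_\xi=0,\qquad \cL\Psi=-\frac{2N'}{N^2}\Psi_z,\qquad \cL(N\Psi_z)=2N'\Psi+2\Big(\frac{N'}N\Big)'\Psi_z .
\]
By \eqref{prof},
\[
\Big(\frac{N'}N\Big)'=\frac{N'}\s\Big(1-\frac{n_+n_-}{N^2}\Big),\qquad \cL(\alpha e^{\mu s})=\frac{2\alpha\beta}{\s^2}e^{\mu s}.
\]
Adding these formulas gives \eqref{LR}.

The comparison principle for $(Z,V)=(R,R_z/N)$ now shows that $R\ge0$ and $sR_z\ge0$. By \eqref{Xilow} and \eqref{volt}, $R\gs(\alpha\beta^2)(\xi)s^4$ for $|s|\le2$. By monotonicity, $R\gs(\alpha\beta^2)(\xi)$ for $|s|\ge1$. Insert this bound twice into \eqref{volt}, keeping only $|s-\tau|\le1$ in the second equation. Each insertion gains a factor $|s|$. Therefore
\begin{equation}\label{Rlow}
R\gs(\alpha\beta^2)(\xi)\min(s^4,s^2).
\end{equation}

\subsection{A quadratic margin}
Take $\chi\in C_c^\infty(-2,2)$ with $\chi(s)=s^3$ near $0$, and put
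\[
\Phi_1=(\alpha\beta)(\xi)\chi(s),\qquad F=\Phi+\delta\Phi_1 .
\]
For small $\delta$, properties (F1) and (F4) persist. From here on, $\alpha$ and $\beta$ are evaluated at $\xi$. We compute
\[
\mathcal R[\Phi_1]=\frac{\alpha\beta}\s\big(\beta+\alpha(z)-\alpha\big)(\s\chi+\chi')=\frac3\s\alpha\beta^2s^2+O(\alpha\beta^2|s|^3).
\]
The other two coefficients of $\cT[\Phi_1]$ are $O(\alpha\beta|s|)$. By Young's inequality, for $|s|\le2$,
\[
\delta\,\cT[\Phi_1]\ge\Big(\frac{3\delta}\s-C\delta^{3/2}\Big)\alpha\beta^2s^2-C\delta^{1/2}\big(\alpha(n-N)^2+\alpha\beta^2s^4\big).
\]
Combine this with \eqref{Rlow}, $\Gamma\gs1$ and $g\alpha\beta^2=\eps\s|\tn'|$. For small $\delta$ we obtain (F2). \qed

\section{Proof of Proposition \ref{apriori}}\label{secap}

\subsection{Quantities controlled by the dissipation}

\begin{lemma}\label{ctrl}
For a.e.\ $t$,
\begin{gather}
\int e^{\gamma\xi}\big(\kappa(\Theta)+\kappa(\phi^+)\big)\ls\cG,\label{Ga}\\
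\int|\tn'|\big(\kappa(\phi)+h(\psi)+e^\psi(\phi^2+u^2)\big)\ls\cG,\label{Gb}\\
\int\min(1,ge^\psi\Gamma)\,u^2\ls\cG .\label{Gc}
\end{gather}
\end{lemma}

\begin{proof}
$\bullet$ \emph{Proof of \eqref{Ga}.} Along the solution, $s_\xi=(n-N)/N\ge-1$. Integration by parts gives
\[
\gamma\int e^{\gamma\xi}\min(s^+,1)^2=-2\int_{0<s<1}e^{\gamma\xi}ss_\xi,\qquad \gamma\int e^{\gamma\xi}(s-1)^+\le\int_{s>1}e^{\gamma\xi}.
\]
Suppose $0<s<1$. If $|\Theta|\le1$, then $e^\psi\gs1$, and so $e^{\gamma\xi}s_\xi^2\ls ge^\psi\Gamma(n-N)^2$. If $|\Theta|>1$, then $-ss_\xi\le1\ls h(\Theta)$. Young's inequality now bounds the first integral by $C\cG$. The first integral in turn bounds the second.

$\bullet$ \emph{Proof of \eqref{Gb}.} For $\phi>1$, the term $\kappa(\phi)$ is covered by \eqref{Ga}. Let $\phi\le1$. If $\psi\ge-1-1/\s$, then $\kappa(\phi)\ls e^\psi\phi^2$. Otherwise $h(\Theta)\gs1+|\phi|$.

If $\psi\le1$, then $h(\psi)\ls\kappa(\Theta)+\kappa(\phi)$. If $\psi>1$, then $h(\psi)\ls e^\psi\phi^2+h(\Theta)$, as one sees by distinguishing $|\phi|\ge\s/2$ from $|\phi|<\s/2$. Finally, $u^2\ls(n-N)^2+\phi^2$.

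$\bullet$ \emph{Proof of \eqref{Gc}.} Where $n<n_+/2$, we have $|u|\ls|n-N|$. Elsewhere $d\xi\ls dz$, so it suffices to bound $\int(\tn(z)-\tn(\xi))^2dz$. The map $\xi\mapsto z(\xi)$ is increasing. Hence, if $y$ lies between $\xi$ and $z(\xi)$, then $z(\xi)$ lies between $y$ and $z(y)$. By Fubini's theorem,
\[
\int(\tn(z)-\tn(\xi))^2dz\le2\int|\tn'(y)|\Big|\int_y^{z(y)}|\tn(y)-\tn(z)|\,dz\Big|\,dy\ls\int|\tn'|\kappa(s).
\]
Now apply \eqref{Gb}.
\end{proof}

\begin{lemma}\label{corr}
There is a function $\cK(t)$ such that
\[
\Big|\frac d{dt}(E-\cK)+\cD\Big|\ls\cG,\qquad |\cK|\ls\min\Big(\cG,\int|\tn'|\frac Wg\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{rel}, $E'+\cD=\int b\,up$, where $b=\tn'/\tn$. With $h=h(\psi)$, the equations \eqref{anti} give
\[
up=Dh_\xi+\tq\,Dh+\tn h_\xi-D\big((e^\psi-1)\phi\big)+e^\psi\phi u .
\]
Put $\cK=\int\big((b\tq-b')h-b(e^\psi-1)\phi\big)$, and integrate by parts. All derivatives of $b$ are $O(|\tn'|)$. Moreover $|\phi(e^\psi-1)|\ls h(\psi)+\kappa(\phi)+e^\psi\phi^2$. The lemma follows from \eqref{Gb} and \eqref{coer}.
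\end{proof}

\subsection{Perturbations of zero mass}
Integrate \eqref{bal} with $\Phi=F$. By (F1), the flux is $O(g(\phi^2+\psi^2+u^2))$ on compact time intervals. By \eqref{wt}, it contributes nothing at $+\infty$. If $\bar\phi=\bar\psi=0$, it also vanishes at $-\infty$. Then (F2) gives $\frac d{dt}\int W+c\,\cG\le0$.

\subsection{The outgoing wave}
In general, put $\Lambda_0=-(\bar\psi+k_2\bar\phi)$ and $\zeta=\xi+\s_1t+L$, where $L$ is a large parameter. The constants below do not depend on $L$. Define
\[
\Lambda=\min\Big(0,\Lambda_0+\frac{(\zeta^+)^2}{2(1+t)}\Big)\ \text{ if }\Lambda_0\le0,\qquad
\Lambda=\min\Big(\Lambda_0,\frac{((-\zeta)^+)^2}{2(1+t)}\Big)\ \text{ if }\Lambda_0>0 .
\]
This function is Lipschitz, and it equals $\Lambda_0$ near $-\infty$. Its support $\Omega_t$ lies in $\{\xi\le-c(L+t)\}$. Moreover,
\[
D\Lambda-k_2n_-\Lambda_\xi=-\tfrac12\Lambda_\xi^2\quad\text{a.e.},\qquad \int\Lambda_\xi^2\ls(1+t)^{-1/2}.
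\]
Let $Z=(e^\Lambda-1)e^{\Theta_2}-\Lambda$ and $\hat W=W+c_2Z$. By \eqref{expi},
\begin{align*}
DZ-k_2\pa_\xi\big(n(e^\Lambda-1)e^{\Theta_2}-n_-\Lambda\big)
&=k_2^2v^2e^{\Theta_2}-e^{\Theta_2+\Lambda}\big(k_2^2v^2+k_2v\Lambda_\xi+\tfrac12\Lambda_\xi^2\big)+\tfrac12\Lambda_\xi^2\\
&\le\big(1-\tfrac12e^\Lambda\big)k_2^2v^2e^{\Theta_2}\one_{\Omega_t}+\tfrac12\Lambda_\xi^2 .
\end{align*}
At $-\infty$ we have $\Theta_1=\Theta_2+\Lambda=0$, so $\hat W$ tends to $0$. Its flux tends to $-\bar\phi-c_2k_2n_-\Lambda_0$. This limit is $0$, because $\Lambda_0=-(k_2-k_1)\bar\phi$ and $c_2k_2n_-=1/(k_2-k_1)$.

We argue by continuity, under the assumption
\begin{equation}\label{boot}
\|\phi(t)\|_{L^\infty}\le\delta(L+t),
\end{equation}
where $\delta$ is small enough for (F4) to apply on $\Omega_t$. Write $h_*=c_1h(\Theta_1)+c_2h(\Theta_2+\Lambda)$. Then, on $\Omega_t$,
\begin{gather*}
\hat W=h_*+O\big(e^{\gamma\xi/2}(1+h_*)\big),\qquad ge^\psi\Gamma\ge(1-Ce^{\gamma\xi/2})\,c_2k_2^2e^{\Theta_2},\\
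|v|\le|n-N|+Ce^{\gamma\xi/2}.
\end{gather*}
Put $\mathcal H=\int_{\Omega_t}h_*+\int_{\Omega_t^c}W$. For large $L$ we have $\int\hat W\ge\frac12\mathcal H-1$, and $\int\hat W\ls L$ at $t=0$.

The factor $1-\frac12e^\Lambda$ is at most $1-\frac12e^{-|\Lambda_0|}$, while $\alpha(\xi)\ls e^{-cL}$ on $\Omega_t$. For large $L$, the first term of (F2) therefore absorbs the term in $v^2$, up to an exponentially small error. Thus
\[
\frac d{dt}\int\hat W+c\,\cG\ls(1+t)^{-1/2}+e^{-c(L+t)}(1+\mathcal H).
\]
Gronwall's lemma gives $\mathcal H(t)+\int_0^t\cG\ls L+\sqrt t$.

The function $\Lambda$ equals $\Lambda_0\one_{\xi<-\s_1t}$ outside a set of measure $O(L+\sqrt t)$. With \eqref{coer}, this gives
\[
\int\big(\kappa(\phi^\flat)+\kappa(\psi^\flat)\big)\ls L+\sqrt t .
\]
Since $\phi_\xi\ge-n_-$, a value $|\phi|=m$ forces $|\phi|\ge m/2$ on an interval of length $m/(2n_-)$. Hence $\|\phi\|_{L^\infty}^2\ls L+\sqrt t$. For large $L$, \eqref{boot} holds at $t=0$ and is strictly improved by this bound. So it holds on all of $[0,T^*)$.

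Fix such an $L$. We have $\int|\tn'|W/g\ls1+\mathcal H$, and Lemma \ref{corr} gives $E+\int_0^t\cD\ls\sqrt{1+t}$. This proves \eqref{sqrt}. \qed

\section{Proof of Proposition \ref{return}}\label{secret}

Fix a large $T$ and work on $[0,T]$. Put $d=\cG+\cD+T^{-1/2}$. By \eqref{sqrt}, $\int_0^Td\ls\sqrt T$.

\subsection{Two densities}
Choose $M>0$ so large that $\psi+k_i\phi<-M$ implies $|\phi^\flat|+|\psi^\flat|\ge1$. Set
\[
y_i=e^{\Theta_i+M},\qquad \bar y_i=\min(y_i,1),\qquad \rho_i=\big((1-y_i)^+\big)^4,\qquad \omega_i=1-\rho_i .
\]
Since $\Theta_i\ge\psi+k_i\phi$, \eqref{sqrt} gives $|\{\rho_i>0\}|\ls\sqrt T$.

Let $\chi_0$ be smooth and non-increasing, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Put $\chi_1=\chi_0(\xi/\sqrt T)$ and $\chi_2=1$. We drop the index $i$ when a statement holds for both values; in particular, $\Theta$ then means $\Theta_i$. A dot denotes the derivative with respect to $\Theta_i$. We have
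\begin{equation}\label{om}
\omega\ls\bar y,\qquad 0\le\dot\omega\ls y\one_{y<1},\qquad (\ddot\omega-\dot\omega)^2\ls y\dot\omega,\qquad \dot\omega^2\ls y\rho .
\end{equation}

On $\operatorname{supp}\chi$ we have $\bar y\ls\min(1,ge^\psi\Gamma)$. For $i=2$ this follows from (F3). For $i=1$ it follows from (F4) and $\|\phi\|_{L^\infty}\ls T^{1/4}$. Consequently,
\begin{equation}\label{yu}
\int_{\operatorname{supp}\chi}\bar yu^2\ls\cG,\qquad \int_{\operatorname{supp}\chi\cap\{y<1\}}e^{\gamma\xi}\ls d .
\end{equation}
The first bound comes from \eqref{Gc}. The second is clear for $i=1$. For $i=2$ it holds with $\cG$ in place of $d$, by \eqref{Ga}: indeed, $y_2<1$ implies $(\psi+\phi/\s)-(1/\s-k_2)\phi<-M$.

Write $v=\hat v+\check v$. Here $\hat v$ is a smooth function of $n$, compactly supported in $(0,\infty)$ and equal to $v$ on $[n_+/2,2n_-]$. Let $O=\{n\notin[n_+/2,2n_-]\}$, and define
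\[
Q=\bar y\,\one_O\Big((1+n)^2+\frac{n_\xi^2}n\Big)+y\,\one_{y<1}\Big(v^2+\frac{n_\xi^2}n\Big).
\]
We have $v=u-\alpha$, $1+n\ls|u|$ on $O$, and $n_\xi^2/n\ls n|\pa_\xi\log(n/\tn)|^2+n\tn'^2$. Thus \eqref{yu} gives
\begin{equation}\label{Q}
\int_{\operatorname{supp}\chi}Q\ls d .
\end{equation}

\begin{lemma}\label{rest}
We have $\int_0^T\!\int\chi\dot\omega\,nr^2\ls\sqrt T$.
\end{lemma}

\begin{proof}
By \eqref{Theta},
\[
D(\rho r)-(\rho v)_\xi=-k\dot\omega\,(nr^2+rn_\xi+q_-vr-v^2).
\]
Integrate this against $\chi/k$. At $t=0$ and $t=T$, we have $|\int\chi\rho r|\ls\sqrt T$ by \eqref{sqrt}.

For the right side, write $\dot\omega vr=\dot\omega\hat vr+\check v\omega_\xi-k\dot\omega v\check v$. Young's inequality gives
\[
\dot\omega\big(|rn_\xi|+|q_-\hat vr|+|q_-kv\check v|+v^2\big)\le\tfrac12\dot\omega\,nr^2+CQ .
\]
Also $\int\chi\check v\omega_\xi=-\int\omega(\chi\check v)_\xi=O(d)$, by \eqref{om} and \eqref{Q}.

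For $i=1$ there remains the cutoff term $\int\chi'\rho(\s r+v)$. We write
\[
\rho(\s r+v)=\s\rho\Theta_\xi+(1-\s k)\big((\phi-\s\log g)_\xi-\omega v\big).
\]
The function $\rho\Theta_\xi$ has an antiderivative of size $O(1+|\Theta|)$. After an integration by parts, the cutoff term is therefore bounded by a multiple of
\[
\int|\chi''|(1+|\phi|+|\psi|)+\int\chi'^2+\int_{\operatorname{supp}\chi'}\bar yv^2\ls d .
\]
Integration in time completes the proof.
\end{proof}

\subsection{The interaction estimate}
By \eqref{Theta}, the densities satisfy
\[
\pa_t\rho_1+\pa_\xi(\s_2\rho_1+e_1)=S_1,\qquad \pa_t\rho_2+\pa_\xi(-\s_1\rho_2+e_2)=S_2,
\]
where
\[
e=k(\check v\omega+\hat v\dot\omega),\qquad S=k\hat v(\ddot\omega-\dot\omega)\Theta_\xi-k\check v_\xi(\dot\omega-\omega)+k^2v^2\dot\omega .
\]
By \eqref{om}, $|e|\ls Q+\sqrt{\rho Q}$ and $|S|\ls\dot\omega nr^2+Q$. Hence \eqref{Q} and Lemma \ref{rest} give
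\begin{equation}\label{src}
\int_0^T\!\!\int\big(|\chi_1S_1|+|\chi_1'e_1|+|S_2|\big)\ls\sqrt T .
\end{equation}

Define
\[
b(t,\xi)=\int_{-\infty}^\xi\big(\chi_1\rho_1+\one_{[-2\sqrt T,0]}\big),\qquad I=\int b\rho_2 .
\]
Then $0\le b\ls\sqrt T$ and $0\le I\ls T$. Since $\chi_1'\rho_1\le0$,
\[
I'\le-\s_1\int b_\xi\rho_2+\int\big(\chi_1|e_1|\rho_2+b_\xi|e_2|\big)+C\sqrt T\int\big(|\chi_1S_1|+|\chi_1'e_1|+|S_2|\big).
\]
By Young's inequality and \eqref{Q}, the middle integral is at most $\frac12\s_1\int b_\xi\rho_2+Cd$. With \eqref{src}, we obtain $\int_0^T\!\int b_\xi\rho_2\ls T$.

Now let
\[
V_t=\{y_2<\tfrac12\}\cap\big(\{\xi\ge-2\sqrt T\}\cup\{y_1<\tfrac12\}\big).
\]
On $V_t\cap\{\xi\le0\}$ we have $b_\xi\rho_2\gs1$. By \eqref{yu}, $|V_t\cap\{\xi>0\}|\ls d$. Using \eqref{yu} again outside $V_t$, we arrive at
\begin{equation}\label{V}
\int_0^T|V_t|\,dt\ls T,\qquad \int_{V_t^c}u^2\ls\cG .
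\end{equation}

\subsection{Conclusion}
By \eqref{sqrt} and \eqref{V}, there is an interval $J\subset[T/2,T]$ of length $\tau=T^{2/5}$ on which the time averages satisfy
\[
\langle\cG+\cD\rangle\ls T^{-1/2},\qquad \langle|V_t|\rangle\ls1 .
\]
Below, $o(1)$ refers to $T\to\infty$. By Lemma \ref{corr}, there is a number $\bar E$ such that
\begin{equation}\label{Ebar}
E(t)=\bar E+o(1)+O(\cG(t))\qquad\text{on }J .
\end{equation}

\noindent\emph{Step 1: good times.} Call $t\in J$ good if $\cG+\cD\le T^{-1/3}$ and $|V_t|\le T^{1/10}$. The remaining times form a set $J_b$ with $|J_b|=o(\tau)$.

At a good time, \eqref{V} shows that every interval of length $2T^{1/10}$ contains a point where $w^2\ls T^{-1/3}$. Since $\|w_\xi\|^2\ls\cD$, we get $\|w\|_{L^\infty}^2\ls T^{1/10-1/3}$. Then \eqref{V} gives $\|u\|^2\ls T^{1/5-1/3}$. Thus, at good times,
\begin{equation}\label{good}
\|u\|_{H^1}=o(1),\qquad \tfrac12\|p\|^2=\bar E+o(1).
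\end{equation}
It remains to show that $\bar E=o(1)$.

\smallskip
\noindent\emph{Step 2: the other times.} Let $f=(w-1)^+$, so that $u^2\ls\Pi(n|\tn)+f^4$. On each connected component of $\{f>0\}$ we have $\int f^2\ls\int u\le2\|\phi\|_{L^\infty}\ls T^{1/4}$. On that component, therefore,
\[
\int f^4\le2\|f\|^3\|f_\xi\|\ls T^{1/4}\|f\|\|f_\xi\| .
\]
Summing over the components, we find $\|u\|^2\ls E+T^{1/4}(E\cD)^{1/2}$. By \eqref{Ebar}, $\langle E\one_{J_b}\rangle=o(1)(1+|\bar E|)$. The Cauchy--Schwarz inequality and \eqref{good} now give
\begin{equation}\label{uavg}
\langle\|u\|^2\rangle=o(1)(1+|\bar E|).
\end{equation}

\smallskip
\noindent\emph{Step 3: the estimate of $p$.} From \eqref{anti},
\[
D\big(\tfrac12p^2-\phi p\big)+(\phi u)_\xi=-np^2-\tq up+u^2 .
\]
Integrate this between two good times that are at least $\tau/2$ apart.

To bound the endpoint terms, let $\tilde\chi=\chi_0((\xi+\s_1t)/\sqrt T)$. By \eqref{sqrt}, $\|\phi-\bar\phi\tilde\chi\|^2\ls T^{3/4}$, and $\int\tilde\chi p=-\bar\psi-\int\tilde\chi_\xi\psi=O(1)$. So the endpoint terms are
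\[
O\big(1+E+T^{3/8}E^{1/2}\big)=o(\tau)(1+|\bar E|).
\]
By \eqref{Ebar} and \eqref{uavg}, the integrals of $u^2$ and $\tq up$ obey the same bound. By \eqref{good}, the integral of $np^2$ is at least $c\tau(\bar E-o(1))$, and $\bar E\ge-o(1)$. Hence $\bar E=o(1)$, and $\iota=o(1)$ at good times. \qed

\section{Proof of Theorem \ref{fail}}\label{secfail}

As in \cite{BC}, we look for a small perturbation that makes the linear part of $\mathcal Y$ vanish and the quadratic part of $\mathcal P$ positive. Here the weight and the shift are both arbitrary.

By scaling we may take $n_-=1$. In this section $N=\tn(\xi)\in(n_+,1)$ serves as the variable, and $\alpha\beta=(1-N)(N-n_+)$. Consider the data $\tU+\delta(\tn f,\,r/\s)$, where $f$ and $r$ are smooth and compactly supported. Expanding \eqref{rel} and using \eqref{prof}, we find $\mathcal P=\delta^2\mathcal Q/\s+O(\delta^3)$, where
\[
\mathcal Q=\int_{n_+}^1\Big(-N\alpha\beta\,f_N(af)_N+\frac{n_+}2a_Nf^2+(Na_N-a)fr+\frac12a_Nr^2\Big)dN .
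\]
Moreover, $\mathcal Y=O(\delta^2)$ provided that
\begin{equation}\label{orth}
\int_{n_+}^1a\,(\s^2f-r)\,dN=0 .
\end{equation}

\subsection{A positive direction}
Normalize $a=1$ at $N=\frac12$, and put $b=-a_N/a$.

Fix a nonzero $f_0\in C_c^\infty(\frac14,\frac34)$ of mean zero. Take $f=f_0$ and $r=\s^2f_0-Kf_0/a$, so that \eqref{orth} holds. If $a\equiv1$ on $(\frac14,\frac34)$ and $\s=n_+=0$, then
\[
\mathcal Q=K\int f_0^2-\int N^2(1-N)f_0'^2 ,
\]
which is positive for a fixed large $K$. By continuity, there is an absolute constant $c_*>0$ such that $\mathcal Q>0$ whenever $\|b\|_{L^2(1/4,3/4)}$, $\s^2$ and $n_+$ are all at most $c_*$.

Suppose instead that $\|b\|_{L^2(1/4,3/4)}>c_*$. Take $f=\varpi/\sqrt a$ and $r=\s^2f$, where $\varpi\in C_c^\infty(0,1)$ equals $1$ on $[\frac14,\frac34]$. Again \eqref{orth} holds, and
\[
\mathcal Q=\int\Big(N\alpha\beta\big(\tfrac14b^2\varpi^2-\varpi_N^2\big)-\big(\tfrac12n_++\s^2N+\tfrac12\s^4\big)b\varpi^2-\s^2\varpi^2\Big)dN .
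\]
With logarithmic cutoffs at the two ends, $\int N^2(1-N)\varpi_N^2$ can be made arbitrarily small. Fix $\varpi$ so that this integral is much smaller than $c_*^2$. Young's inequality then gives $\mathcal Q>0$ as soon as $n_+$ and $\s^2$ are below an absolute constant $c_0\le c_*$.

\subsection{Minimization over the shift}
Let $U$ be the solution with these data, and put
\[
\mathcal E(t,X)=\int a\,\eta\big(U(t,\cdot+X)|\tU\big).
\]
We have $\sqrt{\mathcal E}\gs\|\tq(\cdot+X)-\tq\|-\|q(t)-\tq\|$. For small $\delta$ and $t$, all minimizers of $\mathcal E(t,\cdot)$ therefore lie near $0$. In that neighborhood $\mathcal E(0,\cdot)$ is uniformly convex. Since $\pa_X\mathcal E(0,0)=\mathcal Y=O(\delta^2)$, the function $\mathcal E(0,\cdot)$ has a unique minimizer $X_\delta$, and $X_\delta=O(\delta^2)$. Consequently,
\[
\pa_t\mathcal E(0,X_\delta)=\delta^2\mathcal Q/\s+O(\delta^3)>0 .
\]
The functional $\mathcal P$ is continuous on $H^1$, so $\pa_t\mathcal E>0$ near $(0,X_\delta)$. As $t\to0$, the minimizers of $\mathcal E(t,\cdot)$ tend to $X_\delta$. Hence $\inf_X\mathcal E(t,X)>\mathcal E(0,X_\delta)$ for small $t>0$. The data $U(0,\cdot+X_\delta)$ have the required properties. \qed

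\appendix
\section{Continuation of the solution}

\begin{lemma}\label{cont}
Assume \eqref{data}. If $T^*<\infty$, then $\sup_{t<T^*}E+\int_0^{T^*}\cD=\infty$.
\end{lemma}

\begin{proof}
Suppose that this quantity is finite. Then $\|n\|_{L^\infty}\ls1+(E\cD)^{1/2}$ belongs to $L^2(0,T^*)$. The $L^2$ estimate for
\begin{equation}\label{ueq}
Du-u_{\xi\xi}=(np+\tq u)_\xi
\end{equation}
gives $u\in L^\infty_tL^2\cap L^2_tH^1$.

As in \cite{CKV}, we next consider $m=p_\xi-u$. It satisfies
\[
Dm+nm=-nu-n_\xi p-(\tq u)_\xi .
\]
Since $\|p\|_{L^\infty}\ls1+\|m\|$, we have
\[
\frac d{dt}\|m\|^2\ls\big(1+\|n\|_{L^\infty}+\|u\|_{H^1}\big)\big(1+\|m\|^2\big).
\]
Thus $p\in L^\infty_tH^1$. The right side of \eqref{ueq} now lies in $L^2_tL^2$, so $u\in L^\infty_tH^1$.

Finally, $\psi$ is bounded because $D\psi=u$. The function $Z=ne^\psi$ solves
\[
DZ=Z_{\xi\xi}+(\tq-p)Z_\xi+(\tq'-\tq p+u)Z ,
\]
whose coefficients are bounded. By the maximum principle, $\inf n>0$ on $[0,T^*)\times\R$. The local theory then extends the solution beyond $T^*$, a contradiction.
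\end{proof}

\begin{thebibliography}{99}
\bibitem{BC} P. Blochas and J. Cheng, \emph{Viscous destabilization for large shocks of conservation laws}, arXiv:2501.01537.
\bibitem{Bo} J.-M. Bony, \emph{Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace}, Journ\'ees \'Equations aux D\'eriv\'ees Partielles (1987).
\bibitem{CKKV} K. Choi, M.-J. Kang, Y.-S. Kwon and A. Vasseur, \emph{Contraction for large perturbations of traveling waves in a hyperbolic-parabolic system arising from a chemotaxis model}, Math. Models Methods Appl. Sci. 30 (2020); arXiv:1904.12169.
\bibitem{CKV} K. Choi, M.-J. Kang and A. Vasseur, \emph{Global well-posedness of large perturbations of traveling waves in a hyperbolic-parabolic system arising from a chemotaxis model}, J. Math. Pures Appl. 142 (2020); arXiv:1910.10425.
\bibitem{FS} H. Freist\"uhler and D. Serre, \emph{$L^1$ stability of shock waves in scalar viscous conservation laws}, Comm. Pure Appl. Math. 51 (1998).
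\bibitem{Gl} J. Glimm, \emph{Solutions in the large for nonlinear hyperbolic systems of equations}, Comm. Pure Appl. Math. 18 (1965).
\bibitem{JLW} H.-Y. Jin, J. Li and Z.-A. Wang, \emph{Asymptotic stability of traveling waves of a chemotaxis model with singular sensitivity}, J. Differential Equations 255 (2013).
\bibitem{KV} M.-J. Kang and A. Vasseur, \emph{Contraction property for large perturbations of shocks of the barotropic Navier--Stokes system}, J. Eur. Math. Soc. 23 (2021); arXiv:1712.07348.
\bibitem{KS} E. F. Keller and L. A. Segel, \emph{Traveling bands of chemotactic bacteria: a theoretical analysis}, J. Theoret. Biol. 30 (1971).
\bibitem{LW} T. Li and Z.-A. Wang, \emph{Nonlinear stability of traveling waves to a hyperbolic-parabolic system modeling chemotaxis}, SIAM J. Appl. Math. 70 (2009).
\bibitem{MZ} C. Mascia and K. Zumbrun, \emph{Stability of large-amplitude viscous shock profiles of hyperbolic-parabolic systems}, Arch. Ration. Mech. Anal. 172 (2004).
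\bibitem{PW} H. Peng and Z.-A. Wang, \emph{Nonlinear stability of strong traveling waves for the singular Keller--Segel system with large perturbations}, J. Differential Equations 265 (2018), 2577--2613.
\bibitem{Sa} D. H. Sattinger, \emph{On the stability of waves of nonlinear parabolic systems}, Adv. Math. 22 (1976).
\bibitem{VWZ} A. Vasseur, Y. Wang and J. Zhang, \emph{$L^2$-contraction and asymptotic stability of large shock for scalar viscous conservation laws}, arXiv:2509.02965.
\bibitem{WH} Z.-A. Wang and T. Hillen, \emph{Shock formation in a chemotaxis model}, Math. Methods Appl. Sci. 31 (2008).
\bibitem{ZZ} L. Zhang and H. Zhao, \emph{Stability of viscous shock waves of the compressible Navier--Stokes system with large initial perturbations}, arXiv:2611.29329.
\end{thebibliography}

\end{document}
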